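\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\emp}{\varnothing}
\newcommand{\tw}[1]{\langle #1\rangle}
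\newcommand{\Ls}{\mathsf L}
\newcommand{\Rs}{\mathsf R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\add}{add}
\allowdisplaybreaks

\title[]{Common tilting bundles for the simple flops of types $D_5$, $D_6$, $D_7$ and $D_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $5\le n\le 8$ we construct an explicit vector bundle which extends to both sides of the simple flop of type $D_n$ and is tilting on each of them. The two sides are therefore derived equivalent to the same noncommutative crepant resolution. For an arbitrary simple flop of one of these types, over any smooth base, the bundle exists \'etale locally on the contraction, and the local equivalences glue to one which preserves the structure sheaf. This strengthens the theorem of Rampazzo and Xie on the flop of type $D_5$ and extends it to the next three types. The associated Calabi--Yau pairs, of dimensions $5$, $9$, $14$ and $20$, are derived equivalent as well.
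\end{abstract}

\maketitle

\section{Introduction}
Two crepant resolutions of a singularity are expected to have the same derived category. Van den Bergh \cite{VdB} proposed a reason for this: both should be derived equivalent to a third, noncommutative, resolution. The most concrete form of this picture occurs when one reflexive module over the singularity becomes a tilting bundle on each of the two resolutions. We produce such modules for flops of spinor varieties. The ground field is $\CC$.

\subsection*{Flops and tilting bundles}
The problem behind this paper is the following.

\begin{conjecture}[\cite{BO, Kaw}]\label{conj}
Smooth projective varieties related by a flop are derived equivalent.
\end{conjecture}

A flop is \emph{simple} if it is resolved by one smooth blowup on each side. By Kanemitsu \cite{Kan}, the exceptional divisor is then a smooth family of \emph{roofs}, which are Fano varieties with two projective bundle structures. The flop has type $D_n$ if the roof is the orthogonal Grassmannian $OG(n-1,2n)$. Such flops occur from dimension $n(n+1)/2$ on.

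Derived equivalence was proved by mutations for type $D_4$ by Xie \cite{Xie}, and for type $D_5$ by Rampazzo and Xie \cite{RX}, who allow families associated with a principal $\Spin(10)$-bundle. Rampazzo and Zhang \cite{RZ} have since classified roofs, extended the mutation arguments to arbitrary families, and settled all simple flops of dimension at most $15$. In the series $D_n$, their range ends at $n=5$.

Recall that a vector bundle is \emph{tilting} if it generates the derived category and has no higher self-extensions. Given a flop $X_+\to\Spec R\leftarrow X_-$, we call \emph{common tilting bundle} a pair of tilting bundles $\Tc_\pm$ on $X_\pm$ which are isomorphic away from the exceptional loci. Then $\End(\Tc_+)\simeq\End(\Tc_-)$ is a noncommutative crepant resolution of $R$, derived equivalent to both sides \cite{VdB}, \cite[\S2.1]{HarD}. This asks for more than a derived equivalence together with a tilting bundle on each side. Segal \cite{Seg} treated type $C_2$ in this way, and Hara treated types $G_2^\dagger$ and $D_4$ \cite{HarG, HarD}. The latter paper points out the difficulty of passing to $D_n$ with $n>4$. Our main result does so for $n\le 8$.

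\begin{theorem}\label{thm:flops}
Let $5\le n\le 8$, let $\Xc_+\dashrightarrow\Xc_-$ be a simple flop of type $D_n$ over a smooth base, and let $f_\pm:\Xc_\pm\to\Yc$ be the contractions to an algebraic space.
\begin{enumerate}
\item There is an \'etale cover of $\Yc$ by affine schemes, over each of which the flop has a common tilting bundle with the structure sheaf as a summand.
\item The resulting local equivalences glue to a $\Yc$-linear equivalence
$$\Phi:D^b(\Xc_+)\xrightarrow{\ \sim\ }D^b(\Xc_-),\qquad \Phi(\Oc)\simeq\Oc,\qquad Rf_{-*}\circ\Phi\simeq Rf_{+*}.$$
\end{enumerate}
\end{theorem}

We first treat the local model, where no localization is needed and the bundle is an explicit sum of $2^{n-1}$ terms (Theorem \ref{thm:local}). The general case is deduced in Section \ref{sec:base}.

\subsection*{Calabi--Yau pairs}
Let $p_\pm:OG(n-1,2n)\to S_\pm$ be the projections to the two spinor varieties. A general section $s$ of $\Oc(1,1)$ defines two Calabi--Yau varieties $Z(p_{\pm*}s)\subset S_\pm$ of dimension $n(n-3)/2$. For $n=5$ these are the derived equivalent fivefolds of \cite{RX}.

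\begin{theorem}\label{thm:pairs}
Let $5\le n\le8$. If both zero schemes $Z(p_{\pm*}s)$ have dimension $n(n-3)/2$, then their bounded derived categories are equivalent. They need not be smooth.
\end{theorem}

The proofs use a larger symmetry group. The two sides of the flop are quotients of open subsets of the cone over the spinor variety of type $D_{n+1}$. Hence a homogeneous bundle on that variety, twisted by a character, gives a bundle on both sides. As in the window method \cite{HL}, we restrict the character to an interval, but here the length of the interval depends on the bundle. The cohomology which could distinguish the two sides is a module over $\mathfrak{so}_{2n+2}$, and its infinitesimal character shows that it vanishes in the relevant weights.

Our homogeneous bundles are modelled on those of Kuznetsov and Polishchuk \cite{KP}. The two smallest nontrivial ones should be compared with the key bundle of \cite{HarD} and with the bundle $\mathcal F$ of \cite{RX}. Generation rests on a weak spinor analogue of Fonarev's staircase complexes \cite{Fon}.

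We do not obtain the statement for all $n$. The construction and most of the lemmas are uniform in $n$, but the intervals are chosen and checked separately in the four cases. Whether a common tilting bundle exists for every $n$ is left open.

\section{The flop of type \texorpdfstring{$D_n$}{Dn}}
\subsection{Spinor varieties and the roof}\label{sec:roof}
We write $\Sigma^\nu$ for the Schur functor of a dominant weight $\nu$, with $\Sigma^{(m)}=\Sym^m$. Partitions are often written as strings of digits, so that $211=(2,1,1)$. The notation $\alpha\subset\lambda$ means inclusion of Young diagrams, and $\alpha\prec\lambda$ means $\lambda_i\ge\alpha_i\ge\lambda_{i+1}$ for all $i$.

Let $\Uc$ be the tautological bundle on a component of $OG(m,2m)$, so that $\det\Uc^\vee=\Oc(2)$. To $\Sigma^\nu\Uc^\vee(d)$ we attach the strictly decreasing vector
\begin{equation}\label{eq:psi}
\psi=(\psi_1,\dots,\psi_m),\qquad \psi_i=\nu_i+m-i+d/2 .
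\end{equation}
By the Borel--Weil--Bott theorem \cite[Chapter 4]{Wey}, the bundle is acyclic if two entries of $\psi$ have the same absolute value. Otherwise its cohomology lies in degree $\#\{i<l:\psi_i+\psi_l<0\}$.

Fix a nondegenerate quadratic space $V$ of dimension $2n$, with $n\ge5$. Let $S_\pm$ be the components of $OG(n,V)$, with tautological bundles $\Uc_\pm$. The roof is $E=OG(n-1,V)$, with projections $p_\pm:E\to S_\pm$ and tautological bundle $\Kc$. One has
$$\det\Kc=\Oc(-1,-1),\qquad \Uc_+/\Kc=\Oc(-1,1),\qquad \Uc_-/\Kc=\Oc(1,-1).$$
The \emph{local model} of the flop consists of the varieties
$$X_\pm=\Tot_{S_\pm}(\wedge^{n-1}\Uc_\pm)=\Tot_{S_\pm}(\Uc_\pm^\vee(-2)).$$
They are small resolutions of the affine cone $Y=\Spec R\subset\wedge^{n-1}V$ over $E$. Blowing up either zero section, or the vertex of $Y$, gives $\wt X=\Tot_E\Oc(-1,-1)$.

\subsection{The flop as a quotient}
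Let $\wh V=V\oplus\CC e_+\oplus\CC e_-$ be the sum of $V$ and a hyperbolic plane, with $e_\pm$ isotropic. Let $H$ be a component of $OG(n+1,\wh V)$, and let $\Wc$ be the \emph{dual} of its tautological bundle. Let $\gamma:\Gm\to\Spin(\wh V)$ be the cocharacter acting trivially on $V$ and with weight $\pm2$ on $e_\pm$. The fixed locus of $\gamma$ in $H$ consists of the subspaces $U\oplus\CC e_+$ and $U'\oplus\CC e_-$, where $U,U'\subset V$ run through opposite families. We identify its two components with $S_+$ and $S_-$.

Put $H_\pm=H\setminus S_\mp$. The points of $H_+$ are the subspaces
\begin{equation}\label{eq:chart}
\{u-(v,u)e_-:u\in U\}\oplus\CC\big(e_++v-\tfrac12(v,v)e_-\big),\qquad U\in S_+,\quad v\in V/U=U^\vee,
\end{equation}
where $(e_+,e_-)=1$, and similarly for $H_-$. Thus $H_\pm=\Tot_{S_\pm}(\Uc_\pm^\vee)$, and $\gamma$ acts on the fibers with weight $\mp2$. Along $S_\pm$, the bundle $\Oc_H(1)$ has weight $\mp1$, and $\Wc$ is the sum of $\Uc_\pm^\vee$ in weight $0$ and a trivial line bundle in weight $\mp2$.

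Let $C$ be the complement of the zero section in $\Tot_H\Oc(-1)$, and let $C_\pm\subset C$ be the preimage of $H_\pm$.

\begin{lemma}\label{lem:quotient}
The action of $\gamma$ on $C_\pm$ is free and $C_\pm/\gamma\simeq X_\pm$. The birational map defined by the common open subset $(C_+\cap C_-)/\gamma$ is the flop.
\end{lemma}
\begin{proof}
A point of $C_+$ is a triple $(U,v,z)$, where $v\in U^\vee$ has weight $-2$ and $0\ne z\in\Oc(-1)_U$ has weight $1$. So the action is free, and the quotient map sends this point to $v\otimes z^2\in\Uc_+^\vee(-2)_U$. The case of $C_-$ is symmetric.

The square of a point of $C$ lies in $\det\Wc^\vee\subset\wedge^{n+1}\wh V$. Contracting it with $e_+\wedge e_-$ gives a $\gamma$-invariant map $C\to\wedge^{n-1}V$. By \eqref{eq:chart}, this map induces the two resolutions $X_\pm\to Y$, up to constant factors which we absorb in the identifications.
\end{proof}

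Let $M$ be a homogeneous bundle on $H$ and $k\in\ZZ$. We pull $M$ back to $C$, twist it by the $k$-th power of the standard character of $\gamma$, and descend it. This gives vector bundles on $X_+$ and on $X_-$, both denoted by $M\tw k$, which agree on the common open subset. By construction
\begin{equation}\label{eq:sections}
R\Gamma(X_\pm,M\tw k)=\bigoplus_{d\in\ZZ}R\Gamma(H_\pm,M(d))_{-k},
\end{equation}
where the subscript is a $\gamma$-weight. On $X_+$ the bundle $\Oc\tw k$ is the pullback of $\Oc_{S_+}(k)$. The vector $e_-$ gives a nowhere vanishing section of $\Wc$ on $H_+$, and hence an exact sequence on $X_+$ (we omit pullbacks):
\begin{equation}\label{eq:W}
0\longrightarrow\Oc(-2)\longrightarrow\Wc\tw0\longrightarrow\Uc_+^\vee\longrightarrow0 .
\end{equation}
Finally, choose $\sigma\in\Spin(\wh V)$ which exchanges $e_+$ and $e_-$ and acts on $V$ by a reflection. It inverts $\gamma$, so it induces an isomorphism $X_+\simeq X_-$ taking $M\tw k$ to $M\tw{-k}$. This isomorphism covers a nontrivial automorphism of $Y$.

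\subsection{The bundles}\label{sec:bundles}
Let $A=\CC^3$ and let $V'=\wh V\oplus A\oplus A^\vee$, with $A$ and $A^\vee$ isotropic. Let $H'$ be the component of $OG(n+4,V')$ containing the subspaces $\wh U\oplus A^\vee$ for $\wh U\in H$. On the open subset $H^\circ=\{L\in H':L\cap A=0\}$ we have the map
$$\pi:H^\circ\longrightarrow H,\qquad L\longmapsto\text{the image of $L\cap A^\perp$ in }A^\perp/A=\wh V .$$
The choice of $L\cap A^\perp$ over a point of $H$ is the choice of a vector in $\Wc\otimes A$, and the remaining choices of $L$ form a torsor under $\wedge^2A$. Hence $\pi$ is affine, and $\pi_*\Oc$ has a $\Spin(\wh V)\times GL(A)$-equivariant filtration with associated graded
$$\Sym(A^\vee\otimes\Wc^\vee)\otimes\Sym(\wedge^2A^\vee).$$
For a partition $\lambda$ with at most three rows, define the homogeneous bundle
$$\Ec^\lambda=\Hom_{GL(A)}(\Sigma^\lambda A^\vee,\pi_*\Oc)^\vee .$$
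The Cauchy formula and the Littlewood--Richardson rule give:
\begin{equation}\label{eq:filtration}
\text{$\Ec^\lambda$ is filtered by bundles $\Sigma^\alpha\Wc$ with $\alpha\subset\lambda$, and $\Sigma^\lambda\Wc$ occurs exactly once.}
\end{equation}
For example, $\Ec^\emp=\Oc$ and $\Ec^1=\Wc$, while $\Ec^{11}$ has the factors $\wedge^2\Wc$ and $\Oc$.

For $5\le n\le8$, the following table defines a set of partitions $\Lambda$ and a function $\omega:\Lambda\to\ZZ_{>0}$.
$$\begin{array}{c|l|c}
n&\lambda\in\Lambda&\omega(\lambda)\\\hline
5&\emp&4\\
 &1,\ 11&2\\\hline
6&\emp,\ 1,\ 11&4\\
 &2,\ 21&2\\\hline
7&\emp,\ 1,\ 2,\ 11,\ 21,\ 111,\ 211&4\\
 &22,\ 221&2\\\hline
8&\emp,\ 1,\ 2,\ 11,\ 21,\ 22,\ 111,\ 211,\ 221&5\\
 &3,\ 31,\ 32,\ 311,\ 321,\ 222&3\\
 &322&1
\end{array}$$
The set $\Lambda$ is closed under passing to subdiagrams, and $\alpha\subset\lambda$ implies $\omega(\alpha)\ge\omega(\lambda)$. Moreover,
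\begin{equation}\label{eq:width}
\omega(\lambda)\le n-\mu_1\qquad\text{for all }\lambda,\mu\in\Lambda .
\end{equation}
We call $(\lambda,k)$ \emph{admissible} if $\lambda\in\Lambda$ and $1-\omega(\lambda)\le k\le\omega(\lambda)$. There are $2^{n-1}$ admissible pairs.

\begin{theorem}\label{thm:local}
For $5\le n\le8$, the bundles
$$\Tc_\pm=\bigoplus_{(\lambda,k)\ \mathrm{admissible}}\Ec^\lambda\tw k$$
on $X_\pm$ form a common tilting bundle.
\end{theorem}

\subsection{Cohomology computations}
We compare the right-hand side of \eqref{eq:sections} with cohomology on $H$. In this subsection $\psi$ is the vector \eqref{eq:psi} with $m=n+1$.

\begin{lemma}\label{lem:weights}
Let $M=\Sigma^\nu\Wc(d)$ and $j\in\ZZ$.
\begin{enumerate}
\item If $|j|<-2\nu_1-d$, then $R\Gamma(H_\pm,M)_j=0$.
\item If $|j|<2n+2\nu_{n+1}+d$, then $R\Gamma(H_\pm,M)_j=R\Gamma(H,M)_j$.
\item If $\tau>0$ and $-\tau$ are both entries of $\psi$, and $|j|<2(n-\tau)$, then $R\Gamma(H_\pm,M)_j=0$.
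\end{enumerate}
\end{lemma}
\begin{proof}
Using $\sigma$, it is enough to consider $H_+$. The weights of $M|_{S_+}$ are at least $-2\nu_1-d$, and the fiber coordinates of $H_+\to S_+$ have weight $2$. This proves (1).

The complement $S_-$ has a normal bundle $N$ of rank $n$ and weight $2$. The local cohomology of $M$ along $S_-$ has an exhaustive filtration with factors
$$R\Gamma(S_-,M\otimes\det N\otimes\Sym^iN)[-n],\qquad i\ge0 .$$
Their weights are at least $2n+2\nu_{n+1}+d$. This proves (2).

For (3), note that $\mathfrak g=\mathfrak{so}(\wh V)$ acts on the sheaf $M$. Since $M$ is an irreducible homogeneous bundle, the center of the enveloping algebra acts on this sheaf by a character. Up to signs, the Harish-Chandra parameter of this character is $\psi$. So each $Q=H^i(H_+,M)$ is a $\mathfrak g$-module with this infinitesimal character. It is also a rational representation of $\Spin(V)\times\gamma$, and its $\gamma$-weights are bounded below by the proof of (1).

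Suppose that $Q\neq0$, and let $j_0$ be its lowest $\gamma$-weight. Choose in $Q_{j_0}$ a highest weight vector for $\mathfrak{so}(V)$, of weight $\kappa$. It is killed by the part of $\mathfrak g$ of $\gamma$-weight $-2$. It is therefore a highest weight vector for $\mathfrak g$, of weight $(-j_0/2,\kappa_1,\dots,\kappa_n)$. By Harish-Chandra's theorem, $\psi$ agrees up to order and signs with
$$(n-j_0/2,\ \kappa_1+n-1,\ \dots,\ \kappa_n).$$
The last $n$ entries have distinct absolute values because $\kappa$ is dominant. Since $\tau$ occurs twice among the $|\psi_i|$, we get $|n-j_0/2|=\tau$. Thus $j_0\ge2(n-\tau)$.
\end{proof}

If $\Sigma^\nu\Wc$ is a summand of $\Sigma^\alpha\Wc\otimes\Sigma^\beta\Wc^\vee$ with $\alpha\subset\lambda$ and $\beta\subset\mu$, then
\begin{equation}\label{eq:bounds}
\nu_i\le\lambda_i,\qquad \nu_{n+2-i}\ge-\mu_i\qquad(1\le i\le n+1).
\end{equation}
Indeed, $\nu$ is the highest weight of either factor plus a weight of the other.

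\begin{lemma}\label{lem:pairs}
Let $\lambda,\mu\in\Lambda$, let $\nu$ satisfy \eqref{eq:bounds}, and let $-2n<d<0$. Then $\psi$ has two entries $\pm\tau$ with $\tau>0$ and $2(n-\tau)\ge\omega(\lambda)+\omega(\mu)$.
\end{lemma}
\begin{proof}
Put $\Omega=\omega(\lambda)+\omega(\mu)$. For $x\in\ZZ$, consider the profile
$$f_\lambda(x)=2\,\#\{i\ge1:i-\lambda_i\le x\}-x=|x|+2\,\#\{\text{boxes $(i,l)$ of }\lambda:i-l=x\},$$
where $i$ is the row index. We claim that it suffices to find integers $x,y$ with
\begin{equation}\label{eq:xy}
y-x=-d-n,\qquad x+y\ge\Omega-n,\qquad f_\lambda(x)+f_\mu(y)<n .
\end{equation}
Given these, put $t=(n-x-y)/2>0$. All entries of $\psi$ lie in $t+\ZZ$. By \eqref{eq:bounds}, $\psi_i>t$ implies $i-\lambda_i\le x$, and $\psi_{n+2-i}<-t$ implies $i-\mu_i\le y$. The number of entries in $[-t,t]$ is therefore at least
$$n+1-\tfrac12\big(f_\lambda(x)+x+f_\mu(y)+y\big)>t+1 .$$
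So two of them have the same absolute value $\tau\le t$, and $2(n-\tau)\ge n+x+y\ge\Omega$. This proves the claim.

Each row of the following table lists points with $f_\lambda(x)+f_\mu(y)=n-2$ and $x+y\ge\Omega_0-n$. There is one point for each value $y-x=n-2,n-4,\dots,2-n$. When $\lambda=\mu$, the points with $y<x$ follow by symmetry and are omitted.
$$\begin{array}{c|cc|c|l}
n&\lambda&\mu&\Omega_0&(x,y)\\\hline
5&\emp&\emp&8&(0,3),(1,2)\\
 &\emp&11&6&(-1,2),(0,1),(1,0),(2,-1)\\
 &11&11&4&(-1,2),(-1,0)\\\hline
6&11&11&8&(-1,3),(0,2),(2,2)\\
 &21&21&6&(-2,2),(0,2),(0,0)\\\hline
7&211&211&8&(-2,3),(0,3),(0,1)\\
 &211&221&6&(-2,3),(0,3),(0,1),(0,-1),(1,-2),(3,-2)\\
 &221&221&4&(-2,3),(-2,1),(-2,-1)\\\hline
8&221&221&10&(-2,4),(-1,3),(1,3),(1,1)\\
 &321&322&8&(-3,3),(-1,3),(1,3),(3,3),(1,-1),(3,-1),(3,-3)\\
 &222&222&6&(-3,3),(-1,3),(-2,0),(3,3)\\
 &322&322&4&(-3,3),(-1,3),(-3,-1),(3,3)
\end{array}$$
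Up to order, every pair of elements of $\Lambda$ is contained in the pair of a row with $\Omega_0\ge\Omega$. Profiles increase with the diagram, so this solves \eqref{eq:xy} for even $d$. For odd $d$, take a solution for an adjacent even value and increase $x$ or $y$ by one. This raises $f_\lambda(x)+f_\mu(y)$ by at most one.
\end{proof}

\begin{lemma}\label{lem:positive}
For $\lambda,\mu\in\Lambda$ and $d\ge0$, one has $\Ext_H^{>0}(\Ec^\mu,\Sigma^\lambda\Wc(d))=0$.
\end{lemma}
\begin{proof}
We first treat the degrees $i>n-4$. The bundle $(\Ec^\mu)^\vee\otimes\Sigma^\lambda\Wc(d)$ is filtered by bundles $\Sigma^\nu\Wc(d)$ satisfying \eqref{eq:bounds}. If $n\in\{7,8\}$, then $\mu\subset322$, so the last four entries of $\psi$ are at least $3,0,-1,-3$. At most $3$ pairs of entries then have negative sum. If $n\in\{5,6\}$, then $\mu\subset21$, the last three entries are at least $2,0,-2$, and at most one pair has negative sum. In both cases there is no cohomology in degrees $i>n-4$.

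For the degrees $0<i\le n-4$ we use the notation of Section \ref{sec:bundles}. Let $F$ be the variety of flags $P_1\subset P_2\subset P_3\subset L$, with $\dim P_l=l$ and $L\in H'$. Let $D\subset F$ be the subscheme $P_3\subset A^\perp$. It is the zero scheme of a section of a bundle of rank $9$. The preimage $D^\circ$ of $H^\circ$ in $D$ is a flag bundle of $\pi^*\Wc^\vee$, and is smooth of codimension $9$ in $F$.

The locus $\dim(L\cap A)=s$ has codimension $s(n+1)+\binom s2$ in $H'$. On this locus $\dim(L\cap A^\perp)=n+1+s$, so the fiber dimension of $D\to H'$ goes up by $3s$. Hence
$$\dim(D\setminus D^\circ)\le\dim D^\circ-(n-2).$$
It follows that $D$ is an integral local complete intersection. It is stable under the stabilizer of $A$, so it is a Schubert variety. The line bundle
$$\mathcal N=\Oc_{H'}(d)\otimes\bigotimes_{l=1}^3(P_l/P_{l-1})^{-\lambda_l}$$
is globally generated on $F$. Thus it has no higher cohomology on $D$ \cite[Theorem 3.1.1]{BK}. Since $D$ is Cohen--Macaulay, we obtain $H^i(D^\circ,\mathcal N)=0$ for $0<i\le n-4$.

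On $H^\circ$ we have $\Oc_{H'}(1)\simeq\pi^*\Oc_H(1)$. So the derived direct image of $\mathcal N|_{D^\circ}$ on $H$ is $\pi_*\Oc\otimes\Sigma^\lambda\Wc(d)$. As $(\Ec^\mu)^\vee$ is a direct summand of $\pi_*\Oc$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:vanishing}
If $(\mu,k)$ and $(\lambda,l)$ are admissible, then $\Ext^{>0}_{X_\pm}(\Ec^\mu\tw k,\Sigma^\lambda\Wc\tw l)=0$. In particular $\Ext^{>0}(\Tc_\pm,\Tc_\pm)=0$.
\end{proposition}
\begin{proof}
Put $M=(\Ec^\mu)^\vee\otimes\Sigma^\lambda\Wc$ and $j=k-l$. By \eqref{eq:width},
$$|j|<\omega(\lambda)+\omega(\mu)\le2n-2\max(\lambda_1,\mu_1).$$
We apply Lemma \ref{lem:weights} to the irreducible factors of $M(d)$, which satisfy \eqref{eq:bounds}. For $d\le-2n$, part (1) gives $R\Gamma(H_\pm,M(d))_j=0$. For $-2n<d<0$, part (3) and Lemma \ref{lem:pairs} give the same vanishing. For $d\ge0$, part (2) gives $R\Gamma(H_\pm,M(d))_j=R\Gamma(H,M(d))_j$, which lies in degree zero by Lemma \ref{lem:positive}. The first assertion now follows from \eqref{eq:sections}. The second follows from \eqref{eq:filtration} and the monotonicity of $\omega$.
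\end{proof}

\subsection{Generation}
We begin with some relations in the derived category of a spinor variety. Write $\Uc$ for either of $\Uc_\pm$. For $a\in\ZZ$ define
$$\Theta_a:D^b(S_\mp)\longrightarrow D^b(S_\pm),\qquad\Theta_a(F)=Rp_{\pm*}(p_\mp^*F\otimes\Lc^a),\qquad\Lc=\Uc_\pm/\Kc .$$
The formulas of Section \ref{sec:roof} give $\Uc_\mp/\Kc=\Lc^{-1}$ and
\begin{equation}\label{eq:twist}
\Theta_a(F(1))=\Theta_{a+1}(F)(1).
\end{equation}

\begin{lemma}\label{lem:hecke}
Let $m<n$, and suppose that the integers $0,a_1,\dots,a_m$ differ pairwise by less than $n$. Put $b_i=a_i-i$. Then $\Theta_{a_1}\cdots\Theta_{a_m}(\Oc)$ is an iterated extension of shifts of bundles $\Sigma^\alpha\Uc$, where $\alpha$ is a partition with at most $m$ rows and $(\alpha_i-i)_{i\le m}$ is a rearrangement of a sequence $b'$ with $b'_i\le b_i$. If the $b_i$ are distinct and at least $-m$, then exactly one factor has $b'=b$.
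\end{lemma}
\begin{proof}
We use induction on $m$. Let $\Sigma^\alpha\Uc$ be a factor of $\Theta_{a_2}\cdots\Theta_{a_m}(\Oc)$. Then $\alpha_1\le\max(0,a_2,\dots,a_m)$. The pullback of this factor to $E$, twisted by $\Lc^{a_1}$, is filtered by the bundles
$$\Sigma^\beta\Kc\otimes\Lc^c,\qquad\beta\prec\alpha,\qquad c=a_1-|\alpha|+|\beta|\ge a_1-\alpha_1>-n .$$
Consider the sequence $(c-1,\beta_1-2,\dots,\beta_{n-1}-n)$. By Bott's theorem for a projective bundle, the direct image vanishes if two terms coincide. Otherwise it is a shift of $\Sigma^\eta\Uc$, where $(\eta_i-i)_{i\le n}$ is the decreasing rearrangement of the sequence.

The sequence ends with $-m-1,\dots,-n$, and $c-1\ge-n$. So a nonzero direct image has $c-1\ge-m$, and $\eta$ is a partition with at most $m$ rows. The required inequalities follow from $c\le a_1$ and $\beta\subset\alpha$. They are all equalities only if $\beta=\alpha$ at every step. Under the last hypothesis of the lemma, this one term never vanishes.
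\end{proof}

\begin{lemma}\label{lem:staircase}
Let $r,w\ge0$ with $r+w=n-2$, and let $\mu\subset(w^r)$. Put
$$\mu^+=(\mu_1+1,\dots,\mu_r+1),\qquad\mu^\sharp=(w,\mu_1,\dots,\mu_r).$$
Let $\Cc\subset D^b(S_+)$ be a thick subcategory which contains
$$\Sigma^\alpha\Uc^\vee(k)\ \ (\alpha\subsetneq\mu^+),\qquad\Sigma^\alpha\Uc^\vee(k+1)\ \ (\alpha\subset\mu),\qquad\Sigma^\alpha\Uc^\vee(k+2)\ \ (\alpha\subsetneq\mu^\sharp).$$
Then $\Cc$ contains $\Sigma^{\mu^+}\Uc^\vee(k)$ if and only if it contains $\Sigma^{\mu^\sharp}\Uc^\vee(k+2)$.
\end{lemma}
\begin{proof}
On each spinor variety there is a half-spin representation $\Delta$ such that $\Delta\otimes\Oc(1)$ is filtered by $\wedge^n\Uc^\vee=\Oc(2)$, $\wedge^{n-2}\Uc^\vee$, $\wedge^{n-4}\Uc^\vee,\dots$. We also have the exact sequences
$$0\to\Sym^j\Uc\to\Sym^{j-1}\Uc\otimes V\to\dots\to\wedge^jV\otimes\Oc\to\wedge^j\Uc^\vee\to0 .$$
Therefore $\Oc(2)$ and $\Sym^{n-2}\Uc$ are isomorphic, up to shift, modulo the thick subcategory generated by $\Oc(1)$ and the bundles $\Sym^j\Uc=\Theta_j(\Oc)$ with $0\le j<n-2$.

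Apply $\Psi=\Theta_{\mu_1-1}\cdots\Theta_{\mu_r-1}$ to this relation. Lemma \ref{lem:hecke} and \eqref{eq:twist} describe the factors of each term:
\begin{itemize}
\item $\Psi(\Oc(2))$ has factors $\Sigma^\alpha\Uc(2)$ with $\alpha\subset\mu^+$, and $\mu^+$ occurs once;
\item $\Psi(\Oc(1))$ has factors $\Sigma^\alpha\Uc(1)$ with $\alpha\subset\mu$;
\item $\Psi(\Sym^j\Uc)$ has factors $\Sigma^\alpha\Uc$ with $\alpha\subset\mu^\sharp$, and $\mu^\sharp$ occurs once for $j=n-2$ and does not occur for $j<n-2$.
\end{itemize}
For the last item, note that the sequence $b$ attached to $(\mu_1-1,\dots,\mu_r-1,n-2)$ is a rearrangement of $(\mu^\sharp_i-i)_{i\le r+1}$. Dualizing and twisting by $\Oc(k+2)$ finishes the proof.
\end{proof}

We write $[\lambda](k)$ for the set of bundles $\Sigma^\alpha\Uc^\vee(k)$ with $\alpha\subset\lambda$. Let $\rho_r$ be the rectangle with $r$ rows and $n-2-r$ columns.

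\begin{lemma}\label{lem:full}
Suppose that, for some $c\in\ZZ$, a thick subcategory $\Cc\subset D^b(S_+)$ contains $[\rho_r](c+2r)$ and $[\rho_r](c+2r+1)$ for $0\le r\le n-2$. Then $\Cc=D^b(S_+)$.
\end{lemma}
\begin{proof}
Let $\rho_r^+$ be the rectangle with $r$ rows and $n-1-r$ columns. We show that $[\rho_r^+](c+2r-1)\subset\Cc$ by descending induction on $r$. For $r=n-1$ this is the hypothesis on $\rho_{n-2}=\emp$.

Let $r\le n-2$. A subdiagram of $\rho_r^+$ with fewer than $r$ rows lies in $\rho_{r-1}$, so it is covered by the hypothesis. The other subdiagrams are the $\mu^+$ with $\mu\subset\rho_r$. For these, $[\mu](c+2r)\subset\Cc$ by hypothesis, and $[\mu^\sharp](c+2r+1)\subset\Cc$ because $\mu^\sharp\subset\rho_{r+1}^+$. Lemma \ref{lem:staircase} and induction on $|\mu|$ complete the step.

Thus the hypothesis also holds for $c-1$. It follows that $\Cc$ contains $\Oc(k)$ for all $k\le c$, and these line bundles generate.
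\end{proof}

\subsubsection{Proof of Theorem \ref{thm:local}}
The bundles $\Tc_\pm$ agree on the common open subset, and they have no higher self-extensions by Proposition \ref{prop:vanishing}. The isomorphism $\sigma$ takes $\Tc_+$ to $\Tc_-\otimes\Oc\tw{-1}$. So it remains to show that $\Tc_+$ generates.

Let $\Cc\subset D^b(S_+)$ consist of the objects whose pullback lies in the thick subcategory generated by $\Tc_+$. Since $X_+\to S_+$ is affine, it suffices to prove that $\Cc=D^b(S_+)$. Put $c=\omega(\emp)+3-2n$. We say that $\alpha_{(i)}$ is \emph{known} if $\Cc$ contains both $\Sigma^\alpha\Uc^\vee(c+2i)$ and $\Sigma^\alpha\Uc^\vee(c+2i+1)$. We say that $[\alpha]_{(i)}$ is known if $\beta_{(i)}$ is known for all $\beta\subset\alpha$. By Lemma \ref{lem:full}, our goal is to show that $[\rho_r]_{(r)}$ is known for $0\le r\le n-2$.

The integers $k$ for which $(\lambda,k)$ is admissible are $c+2i$ and $c+2i+1$, with $i$ in the following interval $I(\lambda)$:
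$$\begin{array}{c|cc|cc|cc|ccc}
n&\multicolumn{2}{c|}{5}&\multicolumn{2}{c|}{6}&\multicolumn{2}{c|}{7}&\multicolumn{3}{c}{8}\\\hline
\omega(\lambda)&4&2&4&2&4&2&5&3&1\\
I(\lambda)&[0,3]&[1,2]&[1,4]&[2,3]&[2,5]&[3,4]&[2,6]&[3,5]&\{4\}
\end{array}$$
We use three rules.
\begin{description}
\item[Rule B] Let $\lambda\in\Lambda$ and $i\in I(\lambda)$. If all but one of the symbols $\alpha_{(i-|\lambda|+|\alpha|)}$ with $\alpha\prec\lambda$ are known, then so is the remaining one.
\item[Rule L] Let $\alpha$ have exactly $r\ge1$ rows, with $\alpha_1+r\le n-1$. Then $[\alpha]_{(i)}$ is known provided that the following are known:
$$[(\alpha_1,\dots,\alpha_{r-1})]_{(i)},\qquad[(n-2-r,\alpha_1-1,\dots,\alpha_r-1)]_{(i+1)}.$$
\item[Rule R] Let $\alpha\neq\emp$ have at most $r+1$ rows, where $r=n-2-\alpha_1$. Then $[\alpha]_{(i)}$ is known provided that the following are known:
$$[\alpha\text{ without its last column}]_{(i)},\qquad[(\alpha_2+1,\dots,\alpha_{r+1}+1)]_{(i-1)}.$$
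\end{description}
To prove Rule B, note that by \eqref{eq:filtration} and induction on $|\lambda|$, the bundle $\Sigma^\lambda\Wc\tw k$ lies in the thick subcategory generated by $\Tc_+$ whenever $(\lambda,k)$ is admissible. By \eqref{eq:W}, it is filtered by the pullbacks of $\Sigma^\alpha\Uc^\vee(k-2|\lambda|+2|\alpha|)$ with $\alpha\prec\lambda$, each occurring once.

Rules L and R follow from Lemma \ref{lem:staircase}, by induction on the size of a subdiagram of $\alpha$. In Rule L, the subdiagrams not yet known have the form $\mu^+$. In Rule R, they have the form $\mu^\sharp$. In both cases $\mu$ is a proper subdiagram of the new diagram, and it is contained in both $\mu^+$ and $\mu^\sharp$. So the middle terms required by the lemma are available in both of the twists which occur.

We now list the deductions, to be read from left to right. In the lists we drop the parentheses around the index and use the following abbreviations.
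\begin{itemize}
\item $\alpha_i^{\lambda}$ means that $\alpha_{(i)}$ follows from Rule B, applied to $\lambda$ and the index $i+|\lambda|-|\alpha|$. The superscript is omitted if $\lambda=\alpha$, and $\alpha_{i..l}$ stands for $\alpha_i,\dots,\alpha_l$.
\item $\Ls\alpha_i$ and $\Rs\alpha_i$ mean that $[\alpha]_{(i)}$ follows from Rule L or Rule R.
\end{itemize}
For instance, $21_3^{211}$ uses $211_4$, $111_3$ and $11_2$. For $n=8$, the step $\Ls211_4$ uses $[21]_{(4)}$ and $[31]_{(5)}$.

\smallskip\noindent\textbf{Case $n=5$.}
$$\emp_{0..3},\ 1_{1..2},\ 11_2,\ \Ls11_1,\ 1_0^{11},\ \Rs2_1 .$$
We obtain $[\emp]_{(0)},[2]_{(1)},[11]_{(2)},[\emp]_{(3)}$.

\smallskip\noindent\textbf{Case $n=6$.}
\begin{align*}
&\emp_{1..4},\ 1_{2..4},\ 11_{3..4},\ 2_3,\ \Ls11_2,\ 1_1^{11},\ \emp_0^{1},\ 2_2,\ \Ls11_1,\ 1_0^{11},\\
&21_3,\ \Ls21_2,\ 2_1^{21},\ \Rs3_1,\ \Ls211_3,\ \Ls22_2 .
\end{align*}
We obtain $[\emp]_{(0)},[3]_{(1)},[22]_{(2)},[111]_{(3)},[\emp]_{(4)}$.

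\smallskip\noindent\textbf{Case $n=7$.}
\begin{align*}
&\emp_{2..5},\ 1_{3..5},\ 2_{4..5},\ 11_{4..5},\ 111_5,\ 21_5,\\
&\Ls111_4,\ 11_3^{111},\ 1_2^{11},\ \emp_1^{1},\ 2_3,\ \Ls111_3,\ 11_2^{111},\ 1_1^{11},\ \Ls111_2,\ 11_1^{111},\ 21_4,\\
&\Ls211_4,\ 21_3^{211},\ 2_2^{21},\ \emp_0^{2},\ \Ls211_3,\ 21_2^{211},\ 22_4,\ 211_5,\\
&\Ls221_4,\ 22_3^{221},\ 2_1^{22},\ 1_0^{21},\ \Rs31_3,\ \Ls311_3,\ \Ls22_2,\ \Ls221_3,\ \Ls211_2,\ 21_1^{221},\\
&\Ls111_1,\ 11_0^{211},\ \Rs3_1,\ \Rs4_1,\ \Rs31_2,\ \Rs32_3,\ \Ls2211_4,\ \Ls322_3,\ \Ls33_2 .
\end{align*}
We obtain $[\emp]_{(0)},[4]_{(1)},[33]_{(2)},[222]_{(3)},[1111]_{(4)},[\emp]_{(5)}$.

\smallskip\noindent\textbf{Case $n=8$.}
\begin{align*}
&\emp_{2..6},\ 1_{3..6},\ 2_{4..6},\ 11_{4..6},\ 111_{5..6},\ 21_{5..6},\ 3_5,\\
&\Ls111_4,\ 11_3^{111},\ 1_2^{11},\ \emp_1^{1},\ 2_3,\ 3_4,\ \Ls111_3,\ 11_2^{111},\ 1_1^{11},\ 21_4,\ 31_5,\\
&\Ls211_4,\ 21_3^{211},\ 2_2^{21},\ \emp_0^{2},\ 3_3,\ \Ls111_2,\ 11_1^{111},\ 31_4,\\
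&\Ls211_3,\ 21_2^{211},\ 211_{5..6},\ 22_{4..6},\ 311_5,\ \Ls221_4,\ 22_3^{221},\ 2_1^{22},\ 1_0^{21},\ 32_5,\\
&\Ls311_4,\ 31_3^{311},\ 3_2^{31},\ 32_4,\ 221_{5..6},\ 321_5,\ 222_5,\\
&\Ls3211_5,\ \Ls322_4,\ \Ls221_3,\ 22_2^{222},\ \Ls211_2,\ 21_1^{221},\ \Ls111_1,\ 11_0^{211},\ 2_0^{22},\\
&\Ls311_3,\ 31_2^{311},\ 32_3^{321},\ 3_1^{32},\ \Ls22111_5,\ \Ls3222_4,\ \Ls222_3,\ \Ls221_2,\ 22_1^{222},\\
&\Ls311_2,\ \Rs411_2,\ \Rs33_3,\ \Ls333_3,\ 32_2^{322},\ \Ls211_1,\ 21_0^{221},\ 31_1^{321},\\
&\Rs41_1,\ \Rs51_1,\ \Rs421_3,\ \Rs331_4,\ \Ls3311_4,\ \Ls422_3,\ \Ls33_2,\ \Rs44_2 .
\end{align*}
We obtain $[\emp]_{(0)},[5]_{(1)},[44]_{(2)},[333]_{(3)},[2222]_{(4)},[11111]_{(5)},[\emp]_{(6)}$.

In each case Lemma \ref{lem:full} applies, and the theorem is proved.\qed

\subsection{Flops of type \texorpdfstring{$D_n$}{Dn} over a base}\label{sec:base}
\begin{definition}\label{def:flop}
A birational map $\Xc_+\dashrightarrow\Xc_-$ of smooth varieties is a \emph{simple flop of type $D_n$} over a smooth variety $B$ if the following hold.
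\begin{enumerate}
\item It is resolved by blowups $\wt\Xc\to\Xc_\pm$ along smooth centers $Z_\pm$, with the same exceptional divisor $\mathbf E$.
\item There are smooth projective morphisms $Z_\pm\to B$ inducing the same morphism $\mathbf E\to B$. Over each closed point of $B$, the diagram $Z_+\leftarrow\mathbf E\to Z_-$ is isomorphic to $S_+\leftarrow E\to S_-$.
\end{enumerate}
\end{definition}

By \cite[Theorem 0.2]{Kan}, this covers all simple K-equivalences of type $D_n$ between smooth projective varieties. We put $b=\dim B$.

The bundle $\Oc(-\mathbf E)$ restricts to $\Oc(1,1)$ on each fiber $E$ of $\mathbf E\to B$. So it is relatively ample, and its nonnegative powers have no higher direct images. By \cite[Corollary 6.11]{Art70}, there is a proper morphism $\wt\Xc\to\Yc$ to a normal algebraic space which contracts $\mathbf E$ onto $B\subset\Yc$ and is an isomorphism elsewhere. It factors through morphisms $f_\pm:\Xc_\pm\to\Yc$.

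A \emph{chart} is an affine scheme $U$, \'etale over both $\Yc$ and $Y\times\Aff^b$, over which $\Xc_\pm$ and $X_\pm\times\Aff^b$ become isomorphic.

\begin{lemma}\label{lem:charts}
Every closed point $y\in B$ is in the image of a chart.
\end{lemma}
\begin{proof}
Let $E\subset\wt\Xc$ be the fiber over $y$. Its normal bundle is $N=\Oc(-1,-1)\oplus\Oc^b$, since $H^1(E,\Oc(1,1))=0$. We extend the zero section $E\to\Tot(N)=\wt X\times\Aff^b$ to the successive infinitesimal neighborhoods of $E$ in $\wt\Xc$. The obstructions lie in $H^1(E,(T_E\oplus N)\otimes\Sym^mN^\vee)$ for $m\ge1$.

The bundle $T_E$ is filtered by $\Kc^\vee(1,-1)$, $\Kc^\vee(-1,1)$ and $\wedge^2\Kc^\vee$. After a twist by $\Oc(i,i)$, the corresponding weights are dominant for $i\ge1$, and dominant or singular for $i=0$. Also $H^1(E,\Oc(i,i))=0$ for $i\ge-1$. So the obstructions vanish. Choosing the first extension to be the identity on conormal bundles, we get an isomorphism of formal neighborhoods.

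By the theorem on formal functions and Grothendieck's existence theorem, $\wt\Xc\to\Yc$ and $\wt X\times\Aff^b\to Y\times\Aff^b$ become isomorphic over the completed local rings at $y$ and at the origin. As this holds for all $y$, the morphism $\wt\Xc\to\Yc$ is the blowup of the reduced singular locus $B$.

By \cite[Corollary 2.6]{Art69}, the two pointed spaces have a common affine \'etale neighborhood $U$, and we may assume that its singular locus is connected. Over $U$ the two blowups agree. Hence so do the contractions of the two rulings of the exceptional divisor, up to exchanging the signs. An exchange is corrected by $\sigma$.
\end{proof}

Over a chart, Theorem \ref{thm:local} gives a common tilting bundle by flat base change. To glue, we must check that it does not depend on the chart. We write $\add\Tc$ for the category of direct summands of finite sums of copies of $\Tc$.

\begin{lemma}\label{lem:independent}
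Suppose that an affine \'etale $U\to\Yc$ is a chart in two ways, and let $\Tc,\Tc'$ be the resulting tilting bundles on $\Xc_+\times_\Yc U$. Then $\add\Tc=\add\Tc'$.
\end{lemma}
\begin{proof}
It suffices to show that there are no higher extensions between $\Tc$ and $\Tc'$ in either direction. Indeed, $\Tc'$ then corresponds to an $\End(\Tc)$-module of finite projective dimension with no higher extensions to $\End(\Tc)$, that is, to a projective module. The same holds with the roles exchanged.

The vanishing is clear away from $B$. We may therefore replace $U$ by the spectrum of its completed local ring at a closed point over $B$. Let $\wh\Xc$ be the base change of $\Xc_+$. The fiber $S_+\subset\wh\Xc$ has normal bundle $\Uc^\vee(-2)\oplus\Oc^b$. So the bundles $\Oc(1)$ and $\Uc$ on $S_+$ do not depend on the chart. For $M\in\{\Oc(1),\Uc\}$ one has
$$H^1\big(S_+,M^\vee\otimes M\otimes\Sym^m(\Uc(2))\big)=0\qquad(m\ge0),$$
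because every irreducible summand has $\psi_{n-1}+\psi_n\ge m\ge0$. Hence $M$ has at most one extension to $\wh\Xc$, up to isomorphism. The outer terms of \eqref{eq:W} are thus the same for both charts.

Let $W$ and $W'$ be the two middle terms. Proposition \ref{prop:vanishing} gives $\Ext^1(W,\Oc(-2))=\Ext^1(W',\Oc(-2))=0$. The fiber product of $W$ and $W'$ over $\Uc^\vee$ is therefore isomorphic to both $W\oplus\Oc(-2)$ and $W'\oplus\Oc(-2)$. By the Krull--Schmidt theorem, $W\simeq W'$. Consequently $\Tc'$ is filtered by the bundles $\Sigma^\lambda W\otimes\Oc(l)$ with $(\lambda,l)$ admissible, and Proposition \ref{prop:vanishing} gives $\Ext^{>0}(\Tc,\Tc')=0$. The other direction is symmetric.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:flops}}
Let $\mathfrak U$ be the category of affine schemes, \'etale over $\Yc$, which factor through a chart or through $\Yc\setminus B$. It is a covering sieve by Lemma \ref{lem:charts}. Over each $U\in\mathfrak U$ we have a common tilting bundle with the summand $\Oc$. It is given by Theorem \ref{thm:local} in the first case and is $\Oc$ itself in the second. This proves (1).

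Let $\Pc_\pm(U)=\add\Tc_\pm$ be the corresponding categories of vector bundles on $\Xc_\pm\times_\Yc U$. The exceptional loci have codimension $n\ge2$. So restriction to $U\setminus B$ is fully faithful on $\Pc_+(U)$ and on $\Pc_-(U)$, and the two essential images coincide. By Lemma \ref{lem:independent}, the category $\Pc_+(U)$ is independent of choices, and hence so is $\Pc_-(U)$. We obtain equivalences $\Pc_+(U)\simeq\Pc_-(U)$ which are natural in $U$.

Since the bundles are tilting, the inclusions of $\Pc_\pm(U)$ extend to equivalences of stable $\infty$-categories
$$\Perf(\Xc_+\times_\Yc U)\ \simeq\ K^b(\Pc_+(U))\ \simeq\ K^b(\Pc_-(U))\ \simeq\ \Perf(\Xc_-\times_\Yc U).$$
Here $K^b$ denotes bounded complexes, with their usual enhancement. These equivalences are linear over $\Oc(U)$, natural in $U$, and preserve $\Oc$. Perfect complexes satisfy \'etale descent \cite[\S1.3.7]{TV}. Taking the limit over $\mathfrak U$, we therefore get a $\Yc$-linear equivalence $\Phi:\Perf(\Xc_+)\to\Perf(\Xc_-)$ with $\Phi(\Oc)\simeq\Oc$. The sections of $Rf_{\pm*}F$ over $U$ are the morphisms from $\Oc$ to $F$ over $U$, so $Rf_{-*}\circ\Phi\simeq Rf_{+*}$. As $\Xc_\pm$ are smooth, this proves (2).\qed

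\section{Calabi--Yau pairs of type \texorpdfstring{$D_n$}{Dn}}
A section $s\in H^0(E,\Oc(1,1))$ is an element of degree one of the coordinate ring $R$ of $Y$. On $X_\pm$ it is the fiberwise linear function defined by $p_{\pm*}s\in H^0(S_\pm,\Uc_\pm(2))$. We pass from the flop to the zero schemes of these sections by an argument of Ueda \cite{Ued}. See \cite{HarD} for the analogous statement in type $D_4$.

\subsection{Proof of Theorem \ref{thm:pairs}}
Let $\mathbb T$ be the two-dimensional torus of automorphisms of $C$ generated by $\gamma$ and the dilations. The bundles $\Ec^\lambda$ are $SO(\wh V)$-equivariant, so their pullbacks to $C$ are $\mathbb T$-equivariant. Extend the standard character of $\gamma$ to $\mathbb T$. Then $\Tc_\pm$ become equivariant for $\mathbb T/\gamma\simeq\Gm$, which scales the fibers of $X_\pm\to S_\pm$. The identification of $\Tc_+$ with $\Tc_-$ on the common open subset is equivariant. So $\End(\Tc_+)$ and $\End(\Tc_-)$ are the same graded $R$-algebra $\Gamma$.

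Let $D_\pm\subset X_\pm$ be the hypersurface $s=0$. Since $\Gamma$ is torsion free over $R$, the restriction of $\Tc_\pm$ to $D_\pm$ is a tilting bundle with endomorphism algebra $\Gamma/s\Gamma$. Both equivariant categories $D^b_{\Gm}(D_\pm)$ are thus equivalent to the bounded derived category of finitely generated graded $\Gamma/s\Gamma$-modules. Perfect complexes correspond to perfect complexes, so
$$D^b_{\Gm}(D_+)/\Perf_{\Gm}(D_+)\ \simeq\ D^b_{\Gm}(D_-)/\Perf_{\Gm}(D_-).$$
By hypothesis the sections $p_{\pm*}s$ are regular. For a regular section of a vector bundle on a smooth variety, Isik's theorem \cite{Isi} identifies this quotient with the bounded derived category of the zero scheme. Hence $D^b(Z(p_{+*}s))\simeq D^b(Z(p_{-*}s))$.\qed

\end{document}
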